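\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted mixed moments: a short proof]{A short proof of Pliego's theorem on twisted mixed moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pliego evaluated a family of twisted mixed moments of the Riemann zeta function, with a secondary term, under a weak form of the $abc$-conjecture. We derive his formula from one contour shift and elementary summation. In one case his stated error term is too small by a factor $(\log T)^{2}$; there we prove the corrected estimate and show that it is sharp.
\end{abstract}
\maketitle

\section{Introduction}
The asymptotic theory of moments of the zeta function begins with the second moment of Hardy and Littlewood \cite{HL} and the fourth moment of Ingham \cite{Ing}. Pliego \cite{Pli1} studied mixed moments, whose factors are evaluated at different multiples of $t$. In \cite{Pli2} he considered the twisted version
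$$M_{a,b,c}^{\theta}(T)=\int_{0}^{T}\Big(\sum_{n\leq (at/2\pi)^{\theta}}n^{-1/2-ait}\Big)\zeta(1/2-bit)\zeta(1/2-cit)\,dt.$$
His hypothesis is the following statement, which the $abc$-conjecture implies \cite[Lemma 2.2]{Pli1}.

\begin{conj}\label{conj}
Fix $a,b,c\in\mathbb{N}$ and $\varepsilon>0$. For all $n,k,l\in\mathbb{N}$ with $n^{a}\neq k^{b}l^{c}$,
$$\lvert n^{a}-k^{b}l^{c}\rvert\gg n^{a-1-\varepsilon}(kl)^{-1}.$$
\end{conj}

We give a short proof of his main result \cite[Theorem 1.1]{Pli2}. To state it, put
$$\sigma_{a,b,c}=\sum_{n^{a}=k^{b}l^{c}}(nkl)^{-1/2},\qquad E(T)=T^{1/2+\theta/2}+T^{\theta/2+3a\theta/2c+\varepsilon}.$$

\begin{thm}\label{main}
Let $2\leq a<c\leq b$ be integers with $(a,b,c)=1$, let $0<\theta<1$, and assume Conjecture \ref{conj}.

\emph{(i)} If $\{r,s\}=\{b,c\}$ and $a\mid r$, then
$$M_{a,b,c}^{\theta}(T)=K_{a,b,c}T-C_{a,r,s}T^{1-\theta(1/2-a/2r)}+O\big(T^{1-\theta/2}+E(T)\big),$$
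where $K_{a,b,c}=\zeta(1/2+r/2a)\zeta(a/2+s/2)$ and
$$C_{a,r,s}=\frac{4ra\,\zeta(a/2+as/2r)}{(r-a)(2r-\theta(r-a))}\Big(\frac{2\pi}{a}\Big)^{\theta(1/2-a/2r)}.$$

\emph{(ii)} If $a\nmid b$, $a\nmid c$ and $a\geq 3$, then
$$M_{a,b,c}^{\theta}(T)=\sigma_{a,b,c}T+O\big(T^{1-\theta/2}+E(T)\big).$$

\emph{(iii)} If $a=2$ and $b,c$ are odd, then
$$M_{a,b,c}^{\theta}(T)=\sigma_{a,b,c}T-W(T)+O\big(E(T)\big),\qquad W(T)\asymp T^{1-\theta/2}(\log T)^{2}.$$
\end{thm}

The constants and error terms in (i) and (ii) are those of \cite{Pli2}, where it is also assumed that $c<b$ and $\theta<c/2a$. Part (iii) is a correction. The formula in (ii) is stated in \cite{Pli2} for $a=2$ as well, although the proof there \cite[Proposition 1]{Pli2} gives it only with an extra factor $(\log T)^{2}$ in the term $T^{1-\theta/2}$. When $\theta>1/2$, or $\theta=1/2$ and $c=3$, we have $W(T)\ll E(T)$, and (iii) yields the stated formula. For all other $\theta$ and $c$ in (iii) we have $E(T)\ll T^{1-\theta/2}$ once $\varepsilon$ is small, so (iii) contradicts it. For $\theta\leq 2/5$ we show that the formula fails even without assuming the conjecture. Thus Theorem \ref{main} contains every case of \cite[Theorem 1.1]{Pli2} that can hold.

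Twisted moments are familiar from Levinson's work \cite{Lev} on zeros on the critical line. For general coefficients, asymptotic formulae were found by Balasubramanian, Conrey and Heath-Brown \cite{BCH} for the second moment and by Hughes and Young \cite{HY} for the fourth. The only earlier treatment of $M_{a,b,c}^{\theta}(T)$ known to us is that of \cite{Pli2}. It applies the approximate functional equation to both zeta factors, controls the remainders by mean value theorems, and estimates three oscillatory integrals by appeal to \cite{Pli1}. Two diagonal sums are then treated through a full parametrization of $n^{a}=k^{b}l^{c}$.

None of these steps is needed. The two zeta factors carry the same sign of $t$, so one shift of the contour takes both into the region of absolute convergence. This is the device behind Landau's formula for sums over zeros \cite{Lan} and Gonek's uniform version of it \cite{Gon}. The diagonal then reduces to the tail of the series $\sigma_{a,b,c}$. In case (ii) we bound this tail without solving $n^{a}=k^{b}l^{c}$, by the standard step of splitting off a cube-full part, and this also removes the logarithms. Two ideas are Pliego's: the way Conjecture \ref{conj} is applied to the nearest off-diagonal terms \cite[Section 3]{Pli1}, and the description of the diagonal when $a\mid r$ \cite[Proposition 2]{Pli2}. Both are worked out in full below.

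Section \ref{prelim} contains the contour shift. Sections \ref{off} and \ref{diag} treat the off-diagonal and diagonal terms, and the theorem is deduced at the end of Section \ref{diag}. We do not discuss the further theorems of \cite{Pli2}, which concern $a=1$.

\emph{Notation}: Throughout, $a,b,c,\theta$ are as in Theorem \ref{main} and $T$ is large. Implied constants may depend on $a,b,c,\theta$ and on the arbitrary number $\varepsilon>0$. Summation variables are positive integers, $p$ is a prime, and $\tau$ and $\mu$ are the divisor and M\"obius functions.

\section{Preliminary manoeuvres}\label{prelim}
We quote two textbook facts. The first is the pair of bounds
\begin{equation}\label{convex}
\zeta(1/2+it)\ll t^{1/4},\qquad \zeta(\alpha+it)\ll t\qquad(\alpha\geq 1/2,\ t\geq 1);
\end{equation}
see \cite[Chapter V]{Tit}. The second is the Phragm\'en--Lindel\"of principle: a function that is holomorphic and of polynomial growth on a closed vertical half-strip, and bounded on its boundary, is bounded throughout; see \cite[\S 5.65]{TitF}.

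To each pair $(k,l)\in\mathbb{N}^{2}$ attach the numbers
$$x=x(k,l)=(k^{b}l^{c})^{1/a},\qquad w=w(k,l)=(klx)^{-1/2},$$
and let $F(z)=\zeta(1/2+bz/a)\zeta(1/2+cz/a)$. Since $b,c>a$, we have
\begin{equation}\label{series}
F(1/2+it)=\sum_{k,l}w\,x^{-it},\qquad \sum_{k,l}w<\infty.
\end{equation}

\begin{lem}\label{shift}
Uniformly for $1\leq n\leq U\leq V$,
$$\int_{U}^{V}n^{-1/2+it}F(it)\,dt=\sum_{k,l}w\int_{U}^{V}(n/x)^{it}\,dt+O\big((V/n)^{1/2}\big).$$
\end{lem}
\begin{proof}
Let $z=\alpha+it$ lie in the half-strip $0\leq\alpha\leq 1/2$, $t\geq 1$, where $F$ is holomorphic. By (\ref{convex}) and (\ref{series}), $F$ has polynomial growth there, $F(it)\ll t^{1/2}$ and $F(1/2+it)\ll 1$. As $\lvert(-iz)^{z-1/2}\rvert\asymp t^{\alpha-1/2}$, the Phragm\'en--Lindel\"of principle applied to $(-iz)^{z-1/2}F(z)$ gives $F(z)\ll t^{1/2-\alpha}$.

Now integrate $n^{z-1/2}F(z)$ around the rectangle $0\leq\alpha\leq 1/2$, $U\leq t\leq V$. On the horizontal sides the integrand is $\ll (V/n)^{1/2-\alpha}\leq (V/n)^{1/2}$. On the right side, insert (\ref{series}) and integrate term by term.
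\end{proof}

Put $Q=(aT/2\pi)^{\theta}$ and $t_{n}=2\pi n^{1/\theta}$, so that $t_{n}\geq n$. Taking complex conjugates and replacing $t$ by $t/a$ in the definition of the moment, we find that
$$\overline{M_{a,b,c}^{\theta}(T)}=\frac{1}{a}\sum_{n\leq Q}\int_{t_{n}}^{aT}n^{-1/2+it}F(it)\,dt.$$
Apply Lemma \ref{shift} to each integral. The errors add up to $O(T^{1/2}Q^{1/2})$. The terms with $n=x$ contribute the real number
$$\sum_{\substack{k,l\\ x\in\mathbb{N},\ x\leq Q}}w\,(T-t_{x}/a)=\int_{0}^{T}\sum_{\substack{k,l\\ x\in\mathbb{N},\ x\leq (at/2\pi)^{\theta}}}w\,dt,$$
and $\sigma_{a,b,c}$ is the sum of $w$ over all pairs with $x\in\mathbb{N}$. When $n\neq x$, the integral of $(n/x)^{it}$ has modulus at most $2/\lvert\log(n/x)\rvert$. Therefore
\begin{equation}\label{reduction}
M_{a,b,c}^{\theta}(T)=\sigma_{a,b,c}T-\int_{0}^{T}R\big((at/2\pi)^{\theta}\big)\,dt+O\big(T^{1/2}Q^{1/2}+J\big),
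\end{equation}
where
$$R(y)=\sum_{\substack{k,l\\ x\in\mathbb{N},\ x>y}}w,\qquad J=\sum_{k,l}w\sum_{\substack{n\leq Q\\ n\neq x}}\frac{1}{\lvert\log(n/x)\rvert}.$$

\section{Off-diagonal contribution}\label{off}
The conjecture is used only in the next lemma.

\begin{lem}\label{offlem}
Under Conjecture \ref{conj} one has $J\ll Q\log Q+Q^{1/2+3a/2c+\varepsilon}$. Unconditionally, $J\ll Q^{a}$.
\end{lem}
\begin{proof}
For distinct $A,B>0$, the mean value theorem gives
\begin{equation}\label{log}
\frac{1}{\lvert\log(A/B)\rvert}\leq\frac{\max(A,B)}{\lvert A-B\rvert}\leq 1+\frac{A}{\lvert A-B\rvert}.
\end{equation}
With $A=n$ and $B=x$, this shows that the $n$ with $\lvert n-x\rvert\geq 1/2$ contribute $O(Q\log Q)$ to the inner sum, uniformly in $x$. By (\ref{series}) they contribute $O(Q\log Q)$ to $J$.

For each $(k,l)$ at most one $n\leq Q$ remains. If there is one, then $n\asymp x$ and $kl\leq x^{a/c}\leq(2Q)^{a/c}$. Taking $A=n^{a}$ and $B=k^{b}l^{c}$ in (\ref{log}), we obtain $\lvert\log(n/x)\rvert^{-1}\ll n^{1+\varepsilon}kl$ from Conjecture \ref{conj}. These terms therefore contribute
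$$\ll Q^{1/2+\varepsilon}\sum_{kl\leq(2Q)^{a/c}}(kl)^{1/2}\ll Q^{1/2+3a/2c+2\varepsilon}.$$
Without the conjecture we still have $\lvert A-B\rvert\geq 1$. Then $\lvert\log(n/x)\rvert^{-1}\ll Q^{a}$, and (\ref{series}) gives the second bound.
\end{proof}

\section{Diagonal contribution}\label{diag}
It remains to estimate the tail $R(y)$. We begin with the case that produces the secondary term.

\begin{prop}\label{divisible}
If $\{r,s\}=\{b,c\}$ and $a\mid r$, then $\sigma_{a,b,c}=K_{a,b,c}$, and for all $y>0$
$$R(y)=\frac{2a}{r-a}\,\zeta(a/2+as/2r)\,y^{-1/2+a/2r}+O(y^{-1/2}).$$
\end{prop}
\begin{proof}
Put $\rho=r/a\geq 2$. Since $(a,s)=(a,b,c)=1$, the number $x$ is an integer exactly when the variable with exponent $s$ is an $a$-th power, say $v^{a}$. Calling the other variable $u$, we have
$$x=u^{\rho}v^{s},\qquad w=u^{-(1+\rho)/2}v^{-(a+s)/2}.$$
Summing over $u$ and $v$ gives $\sigma_{a,b,c}=K_{a,b,c}$. Next, for every $Z>0$,
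$$\sum_{u>Z}u^{-(1+\rho)/2}=Z^{-\rho/2}\Big(\frac{2Z^{1/2}}{\rho-1}+O\big(\min(Z,1/Z)^{1/2}\big)\Big).$$
For $Z\geq 1$ this follows by comparison with an integral. For $Z<1$ both the sum and the main term are $O(Z^{(1-\rho)/2})$. Put $Y=y^{1/s}$, take $Z=(Y/v)^{s/\rho}$, multiply by $v^{-(a+s)/2}$ and sum over $v$. This gives
$$y^{1/2}R(y)=\frac{2y^{1/2\rho}}{\rho-1}\sum_{v}v^{-a/2-s/2\rho}+O\Big(\sum_{v}v^{-a/2}\min(v/Y,Y/v)^{s/2\rho}\Big).$$
As $v^{-a/2}\leq v^{-1}$, each of the ranges $v\leq Y$ and $v>Y$ contributes $O(1)$ to the last sum.
\end{proof}

\begin{prop}\label{nondivisible}
Suppose that $a\nmid b$ and $a\nmid c$. If $a\geq 3$, then $R(y)\ll y^{-1/2}$ for $y>0$. If $a=2$, then $R(y)\asymp y^{-1/2}(\log y)^{2}$ for $y\geq 2$.
\end{prop}
\begin{proof}
For fixed $\kappa>0$ and all $m,y>0$ we have
\begin{equation}\label{tail}
\sum_{u:\ mu^{\kappa}>y}u^{-1}(mu^{\kappa})^{-1/2}\asymp\max(m,y)^{-1/2},
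\end{equation}
because $\sum_{u>Z}u^{-1-\kappa/2}\asymp\max(1,Z)^{-\kappa/2}$.

Let $a\geq 3$, and suppose that $x(k,l)\in\mathbb{N}$. If a prime has exponents $g$ and $h$ in $k$ and $l$, then $a\mid gb+hc$. By hypothesis this excludes $g+h=1$. It also allows at most one of the three pairs $(g,h)$ with $g+h=2$. Indeed, any two of the relations $a\mid 2b$, $a\mid b+c$, $a\mid 2c$ imply that $a$ divides both $2b$ and $2c$, and hence divides $2(a,b,c)=2$. Put $\kappa=(gb+hc)/a$ for the allowed pair, and $\kappa=1$ if there is none.

Let $u$ be the product of the primes that divide $kl$ exactly twice, and let $k',l'$ be what is left of $k,l$ when these primes are removed. Then $(k',l',u)$ determines $(k,l)$, and
$$kl=k'l'u^{2},\qquad x(k,l)=x(k',l')u^{\kappa}.$$
Moreover $k'l'$ is cube-full, that is, each of its prime factors occurs at least three times. Summing over $u$ by (\ref{tail}), we obtain
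$$R(y)\ll y^{-1/2}\sum_{\substack{k',l'\\ k'l'\text{ cube-full}}}(k'l')^{-1/2}=y^{-1/2}\prod_{p}\Big(1+\sum_{j\geq 3}\frac{j+1}{p^{j/2}}\Big)\ll y^{-1/2}.$$

Now let $a=2$, so that $b$ and $c$ are odd. Then $x\in\mathbb{N}$ exactly when $kl$ is a square. Such pairs are uniquely of the form $k=dv^{2}$, $l=du^{2}$ with $d$ squarefree, and then $x=mu^{c}$ with $m=d^{(b+c)/2}v^{b}$. By (\ref{tail}),
$$R(y)\asymp\sum_{d,v}\frac{\mu(d)^{2}}{dv}\max(m,y)^{-1/2}.$$
Since $m\leq(dv)^{b}$, the terms with $d,v\leq y^{1/2b}$ contribute $\gg y^{-1/2}(\log y)^{2}$. Since $m\geq dv$, the whole sum is at most $\sum_{q}\tau(q)q^{-1}\max(q,y)^{-1/2}\ll y^{-1/2}(\log y)^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $\theta<1$, we have $Q\log Q\ll T^{1/2}Q^{1/2}$. By Lemma \ref{offlem}, the error term in (\ref{reduction}) is therefore $O(E(T))$. Let $W(T)$ denote the integral in (\ref{reduction}). For $0<\delta\leq 1/2$ one has
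$$\int_{0}^{T}\Big(\frac{at}{2\pi}\Big)^{-\theta\delta}dt=\Big(\frac{2\pi}{a}\Big)^{\theta\delta}\frac{T^{1-\theta\delta}}{1-\theta\delta}.$$
Using this with $\delta=1/2-a/2r$ and $\delta=1/2$, we obtain (i) from Proposition \ref{divisible}. Using it with $\delta=1/2$, we obtain (ii) from Proposition \ref{nondivisible}. In case (iii), the range $(at/2\pi)^{\theta}<2$ contributes $O(1)$ to $W(T)$, because $R$ is bounded. On the remaining range the integrand is $\asymp t^{-\theta/2}(\log t)^{2}$ by Proposition \ref{nondivisible}. Hence $W(T)\asymp T^{1-\theta/2}(\log T)^{2}$.
\end{proof}

Finally, we verify the unconditional claim made in the introduction. Let $a=2$, let $b,c$ be odd, and let $\theta\leq 2/5$. By the second bound of Lemma \ref{offlem}, the error term in (\ref{reduction}) is $\ll T^{1/2+\theta/2}+T^{2\theta}\ll T^{1-\theta/2}$. The estimate for $W(T)$ did not use the conjecture, so
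$$\lvert M_{2,b,c}^{\theta}(T)-\sigma_{2,b,c}T\rvert\asymp T^{1-\theta/2}(\log T)^{2}$$
holds unconditionally.

\end{document}
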